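# Weakly Concave and Weakly Convex Symplectic Divisors in Dimension 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Mak proved that a symplectic divisor which is not negative definite becomes concave after a deformation, provided the symplectic form is exact on its boundary. If it is also embeddable, it becomes a capping divisor. We show that, without exactness and without deformation, such a divisor has arbitrarily small weakly concave neighborhoods unless it is a fibre of a ruling. We also give a linear condition on the graph which is necessary and sufficient both for a weakly convex neighborhood and for an embedding into a closed symplectic 4-manifold that is not rational or ruled. In the capping theorem, exactness can therefore be replaced by the necessary condition $b^+>0$, and embeddability is automatic whenever the linear condition holds. As an application, we determine which concave divisors, and which links of Gorenstein surface singularities, have minimal strong fillings of unbounded topology.

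## 1 Introduction

We follow the terminology of Li and Mak [LM]. A *symplectic divisor* $D=C_1\cup\dots\cup C_k$ is a connected union of closed connected embedded symplectic surfaces in the interior of a symplectic 4-manifold $(W,\omega)$. Its only singularities are positive transverse double points, called *nodes*. A *plumbing* is a closed regular neighborhood of $D$.

The divisor is *concave* if it has arbitrarily small plumbings with strongly concave boundary. It is *embeddable* if some neighborhood of it embeds symplectically in a closed symplectic 4-manifold. A concave embeddable divisor is a *capping divisor*.

Let $Q$ be the intersection matrix of $D$ and $b^+(D)$ the number of its positive eigenvalues. Let $g_i$, $s_i$ and $d_i$ be the genus, the self-intersection and the number of nodes of $C_i$. Define vectors $K$ and $\chi$ by
$$K_i=2g_i-2-s_i,\qquad \chi_i=2-2g_i-d_i .$$
Thus $K_i$ is the degree of the canonical class on $C_i$, and $K=-\chi-Q\mathbf 1$, where $\mathbf 1=(1,\dots,1)$. Inequalities between vectors are meant entrywise.

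### 1.1 Motivation

Our starting point is the main theorem of [LM].

**Theorem 1.1** ([LM, Theorem 1.3]). *Suppose that $Q$ is not negative definite and that $\omega$ is exact on the boundary of a plumbing. Then $D$ becomes concave after a deformation of $\omega$ on $W$ which keeps $D$ symplectic. If $D$ is moreover embeddable, it becomes a capping divisor.*

Exactness means that the vector $a$ of areas of the $C_i$ lies in the image of $Q$. Two questions arise.

(i) What survives if exactness fails, or if $\omega$ may not be deformed?

(ii) When does the embeddability hypothesis hold?

Question (ii) has been answered for divisors with finite boundary fundamental group [LM] and for cycles of spheres with $b^+>0$ [LMM]. In both families the embeddable concave divisors lie in rational surfaces. Gay [Ga] obstructed embeddings with the adjunction inequality. Golla and Starkston [GoS] studied rational cuspidal curves, and tightness of the boundary of a linear plumbing is studied in [M+]. For general graphs little is known about fillability of the concave boundary, as Chen notes in [Ch, Section 4].

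### 1.2 A Refined Flowchart

We approach both questions through weak boundaries.

**Definition 1.2.** Let $Y$ be a boundary component of a symplectic 4-manifold, with the boundary orientation. It is **weakly convex** (resp. **weakly concave**) if it carries a 1-form $\alpha$ with $\alpha\wedge\omega>0$ and $\alpha\wedge d\alpha>0$ (resp. $\alpha\wedge d\alpha<0$). A divisor is weakly convex (resp. weakly concave) if it has arbitrarily small plumbings with such a boundary.

The boundary of a weakly concave plumbing is a weakly convex boundary of its complement.

**Definition 1.3.** $D$ is **uniruled** if there is $z\in[0,\infty)^k$ with $Qz\ge0$ and $K\cdot z<0$. A uniruled divisor with $b^+(D)=0$ is a **ruling fibre**.

The name is adapted from the uniruled caps of Li, Mak and Yasui [LMY]. The condition depends only on the graph of $D$ and is a linear program. The model ruling fibres are a sphere of square zero and its total transforms under blow ups.

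Here is our main result.

**Theorem 1.4.** *Let $D\subset(W,\omega)$ be a symplectic divisor such that $Q$ is not negative definite.*

1. *$(D,\omega)$ is weakly concave if and only if $D$ is not a ruling fibre.*
2. *If $D$ is not uniruled, then $(D,\omega)$ is embeddable.*
3. *If $b^+(D)>0$ and $(D,\omega)$ is embeddable, then $D$ becomes a capping divisor after a deformation of $\omega$ on a neighborhood of $D$.*

*In particular, every divisor with $b^+(D)>0$ which is not uniruled is a capping divisor after such a deformation.*

Neither exactness nor $\omega$-orthogonality of the nodes is assumed, and $\omega$ is not changed in (1) and (2). The condition $b^+(D)>0$ follows from the hypotheses of Theorem 1.1. It is necessary for concavity, because the relative class of $\omega$ on a concave plumbing has positive square. Example 3.5 shows that "weakly" cannot be omitted from (1), even if $\omega$ may be deformed on $W$, and that the deformation in (3) need not extend to $W$.

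The neighborhoods come from the following integral analogues of the GS criteria of [GS, LM]. They do not involve the areas.

**Definition 1.5.** $D$ satisfies the **negative MW criterion** if $Qz\ge\chi$ for some $z\in\mathbb Z_{<0}^k$. It satisfies the **positive MW criterion** if its graph contains a cycle, or if there is a nonzero $z\in\mathbb Z_{\ge0}^k$ such that $(Qz)_i\ge\chi_i$ whenever $z_i>0$.

For one surface of genus $g\ge1$ the criteria read $s\le 2g-2$ and $s\ge2-2g$. These are the two halves of the Milnor–Wood inequality, which governs contact structures transverse to the fibres of a circle bundle [Gi].

**Proposition 1.6.** *A symplectic divisor satisfying the negative (resp. positive) MW criterion is weakly convex (resp. weakly concave).*

On the convex side this is sharp for all divisors. It answers question (ii) outside rational and ruled surfaces, a term which includes their blow ups.

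**Theorem 1.7.** *For any symplectic divisor $(D,\omega)$ the following are equivalent.*

- *(a) $D$ is not uniruled.*
- *(b) $D$ satisfies the negative MW criterion.*
- *(c) $D$ is weakly convex.*
- *(d) Some plumbing of $D$ has weakly convex boundary.*
- *(e) A neighborhood of $D$ embeds in closed symplectic 4-manifolds with arbitrarily large $b^+$.*
- *(f) A neighborhood of $D$ embeds in a closed symplectic 4-manifold which is not rational or ruled.*

The flowchart of [LM] begins by asking whether $\omega$ is exact on the boundary. The following version depends only on the graph.

| | $D$ not uniruled | $D$ uniruled |
|---|---|---|
| $b^+(D)>0$ | weakly concave, weakly convex, embeddable; capping after a deformation | weakly concave, not weakly convex; can embed only in rational or ruled surfaces |
| $b^+(D)=0$, $Q$ degenerate | weakly concave, weakly convex, embeddable | neither weakly concave nor weakly convex |
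| $Q$ negative definite | weakly convex, embeddable; weakly concave under the positive MW criterion | does not occur |

### 1.3 Divisors with Unbounded Fillings

If $b^+(D)>0$, the graph of $D$ determines a contact structure $\xi_D$ on the concave boundary [LM, Theorem 1.7]. Li and Mak ask when the topology of its minimal fillings is bounded.

**Theorem 1.8.** *Let $b^+(D)>0$. If $D$ is not uniruled, then $\xi_D$ has minimal strong fillings with arbitrarily large $b^+$. If $D$ is uniruled, the Betti numbers of its minimal strong fillings, if there are any, are bounded.*

The second assertion is a direct consequence of [LMY]; the new part is the first. Weak concavity has a similar consequence for negative definite divisors.

**Theorem 1.9.**

1. *A negative definite divisor of spheres is weakly concave if and only if its graph is not a resolution graph of a rational singularity.*
2. *Consider a non-rational normal surface singularity. Suppose that it is Gorenstein and not simple elliptic, or that all its exceptional curves are rational. Then the canonical contact structure on its link has minimal strong fillings with arbitrarily large $b^+$.*

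The first links with infinitely many minimal fillings were found by Ohta and Ono [OO3]. Kasuya and Oba [KO] recently proved (2) for cusps and for singularities with the link of a hyperbolic Gorenstein quasihomogeneous singularity. The Gorenstein singularities excluded from (2) are the simple and simple elliptic ones, whose links have finitely many minimal fillings up to diffeomorphism [OO1, OO2]. Part (1) is a symplectic counterpart of Némethi's theorem that non-rational links carry taut foliations [N2].

We leave two matters open. We do not decide which uniruled divisors are embeddable. We also do not prove that the positive MW criterion is necessary for negative definite trees with a component of positive genus.

Section 2 proves Proposition 1.6. Section 3 proves Theorems 1.7 and 1.4, and Section 4 treats fillings.

## 2 Contact Structures on the Boundary

We build a contact structure transverse to the circle fibres over each component and join these structures across the nodes. We write $\mathrm i=\sqrt{-1}$.

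### 2.1 Thin Plumbings

**Lemma 2.1.** *Each node $p\in C_i\cap C_j$ has smooth coordinates $(w_i,w_j)\in\mathbb C^2$, with $|w_i|,|w_j|\le e^2$, in which $C_i=\{w_i=0\}$, $C_j=\{w_j=0\}$, and $\omega$ tames the standard complex structure $J$.*

*Proof.* Choose linear symplectic coordinates on each of the two tangent planes at $p$. After rotating them, the singular value decomposition of the mixed term gives
$$\omega_p=dx_1\wedge dy_1+dx_2\wedge dy_2+b\,dx_1\wedge dx_2+c\,dy_1\wedge dy_2 .$$
The node is positive, so $bc<1$. Rescaling $(x_1,y_1)\mapsto(\kappa x_1,\kappa^{-1}y_1)$, we arrange $|b|=|c|$ if $bc\neq0$, and $|b|,|c|<1$ if $bc=0$. In all cases $|b+c|<2$. Hence
$$\omega_p(v,Jv)=|v|^2+(b+c)(x_2y_1-x_1y_2)>0\qquad(v\ne0).$$
Choose a chart with this derivative which straightens the two surfaces. Then shrink it and dilate the coordinates. ∎

Take these charts to be disjoint, and choose a metric which is Euclidean on them. The exponential map identifies a neighborhood of $C_i$ with a neighborhood of the zero section of its normal bundle $L_i$, a Hermitian line bundle of degree $s_i$.

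Let $\Sigma_i$ be $C_i$ with the discs $\{|w_j|<1\}$ about its nodes removed. Let $Y_i$ be the unit circle bundle of $L_i$ over $\Sigma_i$. Write $w_j=e^{t_j+\mathrm i\theta_j}$. The *end* of $Y_i$ at $p\in C_i\cap C_j$ is the collar with coordinates
$$(q,t,\theta)=(\theta_i,t_j,\theta_j),\qquad 0\le t\le2 ,$$
where $q$ is the fibre angle.

At each node fix *weights* $\mu_{p,i},\mu_{p,j}>0$. Fix a partition of unity $\beta_0,\{\beta_p\}$ on $\Sigma_i$, with $\beta_p$ supported in the collar at $p$ and equal to $1$ near $t=0$. For small $\epsilon>0$ put
$$\rho_i=\beta_0\,\epsilon+\sum_p\beta_p\,\big(\epsilon|w_j|^{-\mu_{p,j}}\big)^{1/\mu_{p,i}} .$$
Let $P_\epsilon$ be the union of the disc bundles of radius $\rho_i$ over the $\Sigma_i$ and the sets
$$\{|w_i|,|w_j|\le1,\ |w_i|^{\mu_{p,i}}|w_j|^{\mu_{p,j}}\le\epsilon\}.$$
This is a plumbing, and it shrinks to $D$ as $\epsilon\to0$. Its boundary is smooth. It consists of copies of the $Y_i$ and the *necks*
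$$\mathcal N_p=\{\mu_{p,i}t_i+\mu_{p,j}t_j=\log\epsilon,\ \ t_i,t_j\le0\}.$$
The coordinates $(\theta_i,t_j,\theta_j)$ extend from the end of $Y_i$ over $\mathcal N_p$, and $d\theta_i\wedge dt_j\wedge d\theta_j$ gives the boundary orientation.

**Lemma 2.2.** *Fix the weights.*

1. *If a fixed 1-form $\alpha$ on $Y_i$ is positive on the fibres, then $\alpha\wedge\omega>0$ on $Y_i\subset\partial P_\epsilon$ for all small $\epsilon$.*
2. *There is $\delta_0>0$, independent of $\epsilon$, such that $\alpha\wedge\omega>0$ on $\mathcal N_p$ whenever $\alpha=A\,d\theta_i+B\,d\theta_j+G\,dt_j$ and $|A-\mu_{p,i}|,\ |B-\mu_{p,j}|,\ |G|<\delta_0$.*

*Proof.* As $\epsilon\to0$ we have $\rho_i\to0$ in $C^1$. So the embedding $Y_i\to W$ converges in $C^1$ to the projection onto $\Sigma_i$, and the pull back of $\omega$ converges to that of the area form $\omega|_{C_i}$. This proves (1).

For (2), write $\mu=\mu_{p,i}$ and $\nu=\mu_{p,j}$. In the coordinates $(\log w_i,\log w_j)$, the kernel of $\mu\,d\theta_i+\nu\,d\theta_j$ on $\mathcal N_p$ is the complex line $\{(\nu\zeta,-\mu\zeta):\zeta\in\mathbb C\}$. By tameness, the inequality holds for this form.

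The kernel of a form as in (2) is the image of
$$\zeta\mapsto(\nu\zeta+R_1\zeta,\,-\mu\zeta+R_2\zeta),$$
where $R_1,R_2$ are real linear of norm $O(\delta_0)$. In the coordinates $w=(w_i,w_j)$ this vector is
$$\zeta\,(\nu w_i,-\mu w_j)+(w_iR_1\zeta,\,w_jR_2\zeta).$$
The first term has norm at least $\min(\mu,\nu)|\zeta||w|$, and the second has norm $O(\delta_0)|\zeta||w|$. So $\ker\alpha$ makes an angle $O(\delta_0)$ with a complex line, uniformly in $w$. The chart is compact, so $\ker\alpha$ is symplectic when $\delta_0$ is small. The sign of $\alpha\wedge\omega$ follows by continuity in $(A,B,G)$. ∎

### 2.2 Horizontal Contact Structures

Fix $\sigma=\pm1$; the convex case is $\sigma=1$. A *$\sigma$-structure* on $Y_i$ is a cooriented plane field $\ker\alpha$ such that $\alpha$ is positive on the fibres and $\sigma\,\alpha\wedge d\alpha>0$. We use two kinds of behavior near a boundary torus $\{t=0\}$.

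- A **linear end of slope $r$** is given by $dq+f(t)\,d\theta$, where $\sigma f'>0$ and $f(0)=r$.
- A **twisted end of type $(m,n)$, size $h_0>0$ and phase $\phi_0$** is given by
$$d\phi+h_0(\cos\phi\,dt-\sigma\sin\phi\,d\theta),\qquad \phi=mq+n\theta+\phi_0 ,$$
where $m\ge1$ and $n$ are integers.

If $E,G,B$ are functions of $(\phi,t)$ and $\alpha=E\,d\phi+G\,dt+\sigma B\,d\theta$, then
$$\alpha\wedge d\alpha=\sigma m\,\big(EB_t-GB_\phi+BG_\phi-BE_t\big)\,dq\wedge dt\wedge d\theta. \tag{2.1}$$
In particular, for functions $u,\ell,h$ of $t$, consider
$$\alpha_{u,\ell,h}=d\phi+\ell\cos\phi\,dt+\sigma(u-h\sin\phi)\,d\theta .$$
For this form the bracket in (2.1) equals $u'+\ell h-(h'+u\ell)\sin\phi$. So it defines a $\sigma$-structure when
$$u'+\ell h>|h'+u\ell| . \tag{2.2}$$

**Lemma 2.3.** *If $\sigma(n-mr)>h_0$, a twisted end of type $(m,n)$ and size $h_0$ can be changed, in an arbitrarily thin collar, into a linear end of slope $r$.*

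*Proof.* Put $c=\sigma(n-mr)$. Take $0<\tau_1<\tau_2<\tau_3$ such that the structure is $\ker\alpha_{0,h_0,h_0}$ on $[0,\tau_3]$. Choose the three functions as follows.

- Take $u$ with $u(0)=-c$, $u'>0$ on $[0,\tau_2)$, $u=0$ on $[\tau_2,\tau_3]$, and $|u(\tau_1)|<\min(h_0,c-h_0)$.
- Take $\ell\ge0$ with $\ell=0$ on $[0,\tau_1]$ and $\ell=h_0$ on $[\tau_2,\tau_3]$.
- Take $h=H\circ u$, where $0\le H'<1$, $H=0$ near $-c$, and $H=h_0$ on $[u(\tau_1),0]$. Such an $H$ exists because $u(\tau_1)+c>h_0$.

On $[0,\tau_1]$, condition (2.2) reads $u'>H'(u)u'$. On $[\tau_1,\tau_3]$ it reads $u'+\ell(h_0-|u|)>0$. Both hold. Near $t=0$ the form is $m\,dq+(n+\sigma u)\,d\theta$, which gives a linear end of slope $r$. ∎

**Lemma 2.4.** *If $\sigma(s_i+\sum_pr_p)<0$, then $Y_i$ has a $\sigma$-structure with linear ends of slopes $r_p$.*

*Proof.* Choose a connection form $\alpha$ with such ends. It extends to a connection on $L_i$. The curvature $d\alpha$ has integral $-2\pi s_i$ over $C_i$ and $2\pi r_p$ over the disc at $p$. Hence $\sigma\int_{\Sigma_i}d\alpha>0$. Also $\sigma\,d\alpha>0$ near $\partial\Sigma_i$. After adding the pull back of a 1-form supported in the interior of $\Sigma_i$, we have $\sigma\,d\alpha>0$ everywhere. ∎

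The next lemma is where the MW inequalities enter. It tilts a contact structure with Legendrian fibres into a transverse one, a device used for closed circle bundles in [Gi].

**Lemma 2.5.** *Let $m\ge1$ and $n_p$ be integers with $\sigma(ms_i+\sum_pn_p)\le-\chi_i$. Then $Y_i$ has a $\sigma$-structure with twisted ends of types $(m,n_p)$, of any prescribed sizes $h_p$ and phases.*

*Proof.* Choose one more disc $\{|w|\le e^2\}$ in $\Sigma_i$, away from the ends, and a unitary trivialization of $L_i$ over it. Remove $\{|w|<1\}$ to get a surface $\Sigma'$ with an additional end, labelled $o$. Define the integer $n_o$ by
$$\sigma\Big(ms_i+\sum_pn_p+n_o\Big)=1-\chi_i .$$
By hypothesis $\sigma n_o\ge1$. Give this end size $h_o=\frac14$ and phase $0$.

*Step 1: a structure with Legendrian fibres.* Give $C_i$ a complex structure for which the disc coordinates are holomorphic. On each of the $d_i+1$ ends, consider the section $e^{\sigma\mathrm i(n\theta+\phi_0)}\,dw/w$ of $T^*C_i\otimes L_i^{-\sigma m}$. Its winding number is $\sigma n-1$. These numbers add up to
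$$1-\chi_i-\sigma ms_i-(d_i+1)=2g_i-2-\sigma ms_i ,$$
which is the degree of the bundle. So the section extends over $\Sigma'$ without zeros.

Regard it as a complex 1-form $\eta$ on the circle bundle over $\Sigma'$. Locally $\eta=e^{\sigma\mathrm imq}\eta_0$, where $\eta_0$ is a nowhere vanishing $(1,0)$-form on the base. The form $\lambda=\operatorname{Re}\eta$ satisfies
$$\lambda\wedge d\lambda=\sigma m\,dq\wedge\operatorname{Re}\eta_0\wedge\operatorname{Im}\eta_0 .$$
Thus it is a contact form of sign $\sigma$. On the ends it equals $\cos\phi\,dt-\sigma\sin\phi\,d\theta$.

*Step 2: tilting.* Let $\psi$ be $m$ times a connection form, chosen so that $\psi=d\phi$ on the ends. For large $N$ the form $\psi+N\lambda$ defines a $\sigma$-structure. On the ends it equals $\alpha_{0,N,N}$.

*Step 3: adjusting the sizes.* Take $N$ so large that also $|\log(N/h_p)|<N$ for every end, including $o$. When $u=0$, condition (2.2) reads $|h'|<\ell h$. On $1\le t\le2$ keep $\ell=N$, and let $h$ pass from $h_p$ to $N$ with $|(\log h)'|<N$. On $0\le t\le1$ keep $h=h_p$, and let $\ell$ pass from $h_p$ to $N$ through positive values. The ends now have the required sizes.

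*Step 4: closing the additional end.* Lemma 2.3 changes the end $o$ into a linear end of slope $r=\sigma/(2m)$, since $\sigma(n_o-mr)\ge\frac12>h_o$. As $\sigma r>0$, the function $f$ extends to $t\le0$ with $\sigma f'>0$ and with $f=\sigma e^{2t}$ for $t\ll0$. The form $dq+\sigma|w|^2d\theta$ is smooth and contact at $w=0$. ∎

### 2.3 Existence

*Proof of Proposition 1.6.* We first choose a set $S$ of vertices and multiplicities $m_i$.

- Under the negative criterion, let $\sigma=1$, $m=-z$, and let $S$ consist of all vertices.
- Under the positive criterion with a vector $z$, let $\sigma=-1$, $m=z$, and let $S$ be the support of $z$.
- Under the positive criterion with a cycle, let $\sigma=-1$, $m=0$ and $S=\emptyset$.

In every case
$$m_i\ge1\quad\text{and}\quad\sigma(Qm)_i\le-\chi_i\qquad(i\in S). \tag{2.3}$$
Vertices outside $S$ occur only when $\sigma=-1$, and they have $m_j=0$.

*The weights.* We assign a node $p(j)\in C_j$ to each $j\notin S$, with distinct vertices receiving distinct nodes. If $S\ne\emptyset$, take the first edge of a shortest path from $j$ to $S$. If $S=\emptyset$, orient an embedded cycle. Take the outgoing edge for vertices on the cycle, and the first edge of a shortest path to the cycle for the other vertices.

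Fix $M>2\max_j|s_j|$. Call a node $p\in C_i\cap C_j$ *inner* if $i,j\in S$. Set
$$(\mu_{p,i},\mu_{p,j})=\begin{cases}(m_i,m_j)&\text{if $p$ is inner},\\ (M,1)&\text{if }p=p(j),\\ (1,1)&\text{at all remaining nodes.}\end{cases}$$
The weights determine $\delta_0$ in Lemma 2.2. Fix $0<\delta<\frac12$ such that $2\delta\mu<\delta_0$ for every weight $\mu$.

*The pieces $Y_i$.* We require the following ends.

- At an inner node $p\in C_i\cap C_j$, the end of $Y_i$ is twisted of type $(m_i,m_j)$ and size $\delta m_j$. Its phase is $0$ if $i<j$, and $\pi$ if $i>j$.
- At any other node $p\in C_i\cap C_j$, the end of $Y_i$ is linear of slope $(1-\delta)\mu_{p,j}/\mu_{p,i}$.

Let $i\in S$. By (2.3), Lemma 2.5 gives a $\sigma$-structure with twisted ends of types $(m_i,m_j)$. At a node which is not inner we have $\sigma=-1$ and $m_j=0$, and the required slope $r$ is positive. There we choose the size smaller than $m_ir$ and apply Lemma 2.3.

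Let $j\notin S$. All the required slopes are positive, and the one at $p(j)$ is $(1-\delta)M>|s_j|$. So Lemma 2.4 applies.

These structures do not depend on $\epsilon$. We now take $\epsilon$ small. Then Lemma 2.2(1) applies to them, and the necks are as long as we wish.

*Inner necks.* Let $i<j$ and $\phi=m_i\theta_i+m_j\theta_j$. Choose $\kappa(t_j)\in[0,1]$ with $|\kappa'|<1$, equal to $0$ near $Y_i$ and to $1$ near $Y_j$. Put
$$\alpha=(1+\sigma\delta\kappa\sin\phi)\,d\phi+\delta m_j(\cos\phi\,dt_j-\sigma\sin\phi\,d\theta_j).$$
Where $\kappa=0$, this is the end of $Y_i$. Where $\kappa=1$, the relation $m_i\,dt_i+m_j\,dt_j=0$ gives
$$\alpha=d\phi-\delta m_i(\cos\phi\,dt_i-\sigma\sin\phi\,d\theta_i),$$
which is the end of $Y_j$, of phase $\pi$. The bracket in (2.1) equals
$$\delta^2m_j\,(m_j+\sigma\kappa'\sin^2\phi)>0 .$$
So $\alpha$ is a contact form of sign $\sigma$. Lemma 2.2(2) applies to it by the choice of $\delta$.

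*Other necks.* Here $\sigma=-1$. Write $\mu=\mu_{p,i}$ and $\nu=\mu_{p,j}$. Both adjacent ends can be written as $\ker(d\theta_i+f(t_j)\,d\theta_j)$ with $f'<0$. At $t_j=0$ we have $f=(1-\delta)\nu/\mu$. At $t_j=\nu^{-1}\log\epsilon<0$ the function $f$ has the larger value $(1-\delta)^{-1}\nu/\mu$. So $f$ extends over the neck with $f'<0$. The form $\mu(d\theta_i+f\,d\theta_j)$ is a negative contact form, and Lemma 2.2(2) applies to it.

Together these pieces give a cooriented contact structure of sign $\sigma$ on $\partial P_\epsilon$ with $\alpha\wedge\omega>0$, for every small $\epsilon$. ∎

## 3 Operations on Divisors

We use three operations: blowing down, at the level of matrices, inflation, and capping.

### 3.1 Two Linear Lemmas

**Lemma 3.1** (cf. [LM, Lemma 3.1]). *If $b^+(D)>0$, there is an integral $z>0$ with $Qz>0$. If $Q$ is negative semidefinite and degenerate, its kernel is spanned by an integral vector $F>0$, and $D$ is uniruled exactly when $K\cdot F<0$.*

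*Proof.* Since $D$ is connected, the Perron–Frobenius theorem applies to $Q+cI$ for large $c$. So the largest eigenvalue of $Q$ is simple and has a positive eigenvector. If this eigenvalue is positive, approximate the eigenvector by a rational vector and clear denominators.

If the eigenvalue is zero, we obtain $F$. In that case $Qz\ge0$ forces $Qz=0$, because $F\cdot Qz=0$. So $z$ is a multiple of $F$. ∎

In the second case $a\cdot F>0$, so $a$ is not in the image of $Q$. This is why the hypotheses of Theorem 1.1 imply $b^+(D)>0$.

The next lemma is the numerical form of the classical contraction of $(-1)$-curves.

**Lemma 3.2.** *Let $Q$ be a symmetric integer matrix with non-negative off-diagonal entries, and let $K$ be an integer vector with $Q_{ii}+K_i\ge-2$ for all $i$. Suppose that $K\cdot z\ge0$ whenever $z\ge0$ and $Qz\ge0$. Then $Qe\le K$ for some integral $e\ge0$.*

*Proof.* We use induction on the size $k$, the case $k=0$ being empty. If $K\ge0$, take $e=0$.

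Otherwise we may assume $K_k<0$. Applying the hypothesis to the $k$-th basis vector shows that $Q_{kk}<0$. Hence $Q_{kk}=K_k=-1$. For $j,l<k$ put
$$c_j=Q_{jk},\qquad Q'_{jl}=Q_{jl}+c_jc_l,\qquad K'_j=K_j-c_j .$$
Then $Q'_{jj}+K'_j=Q_{jj}+K_j+c_j(c_j-1)\ge-2$.

For $z'\ge0$, the vector $z=(z',\,c\cdot z')\ge0$ satisfies $Qz=(Q'z',0)$ and $K\cdot z=K'\cdot z'$. So $(Q',K')$ satisfies the hypotheses, and there is an integral $e'\ge0$ with $Q'e'\le K'$. For $e=(e',\,1+c\cdot e')$ we get $Qe=(Q'e'+c,\,-1)\le K$. ∎

### 3.2 Inflation and Capping

**Lemma 3.3.** *A closed connected symplectic 4-manifold $(X,\omega)$ containing a uniruled divisor is rational or ruled. In particular $b^+(X)=1$.*

*Proof.* We inflate in small steps, as in the proof of Theorem 1.1. The inflation lemma ([LU], [LM, Lemma 3.2]) says the following. Let $C$ be a symplectic surface, and let $\tau\ge0$ satisfy $\omega(C)+\tau\,C\cdot C>0$. Then $\omega$ can be deformed to a form in the class $[\omega]+\tau PD[C]$. The surface $C$, and the symplectic surfaces meeting it orthogonally, remain symplectic.

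Let $z$ be as in Definition 1.3, and let $T>0$. Run through $i=1,\dots,k$ a total of $N$ times, inflating along $C_i$ by $Tz_i/N$ each time. Before each step, make the nodes orthogonal by an isotopy of the surfaces [Go, Lemma 2.3].

At every stage the area vector is within $O(1/N)$ of $a+\tau Qz\ge a$ for some $\tau\in[0,T]$. So all the steps are allowed when $N$ is large. The final form $\omega'$ has the same canonical class $K_X$, and
$$K_X\cdot[\omega']=K_X\cdot[\omega]+T\,K\cdot z .$$
This is negative for large $T$. By the theorems of Taubes and Liu [Ta, Liu], a closed symplectic 4-manifold with $K_X\cdot[\omega']<0$ is rational or ruled. ∎

**Lemma 3.4.** *Let $Y$ be a weakly convex boundary component of a compact symplectic 4-manifold $X$. For every $n$, the symplectic form extends over $X\cup_YZ$ for some compact connected $Z$ with $\partial Z=-Y$ and $b^+(Z)\ge n$.*

*Proof.* Without the condition on $b^+$, this is the theorem of Eliashberg [El] and Etnyre [Et]. Eliashberg's cap contains a hypersurface fibred over the circle by closed symplectic surfaces, the capped pages of a supporting open book [El, Theorem 1.1]. After stabilizing the open book, such a surface $R$ has positive genus. Its normal bundle is trivial.

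Let $R'$ be a closed surface of genus $n$. Take the symplectic sum [Go] of the cap with $R\times R'$ along $R$. The piece $R\times(R'\setminus\text{disc})$ contains $n$ mutually disjoint pairs of tori, each spanning a hyperbolic plane. ∎

For strongly convex boundaries, caps with large $b^+$ are obtained by a similar sum in [KO].

### 3.3 Proofs

*Proof of Theorem 1.7.* Assume (a). Since $s_i+K_i=2g_i-2\ge-2$, Lemma 3.2 gives an integral $e\ge0$ with $Qe\le K$. Then $z=-\mathbf 1-e$ satisfies $Qz\ge-Q\mathbf 1-K=\chi$. This is (b).

Proposition 1.6 gives (b)⇒(c), and (c)⇒(d) is trivial. Lemma 3.4 gives (d)⇒(e). Rational and ruled surfaces have $b^+=1$, so (e)⇒(f). Finally, Lemma 3.3 gives (f)⇒(a). ∎

*Proof of Theorem 1.4.* Part (2) is contained in Theorem 1.7.

*Part (1), existence.* If $b^+(D)>0$, a large multiple of the vector $z$ of Lemma 3.1 satisfies $Qz\ge\chi$.

Suppose that $b^+(D)=0$ and that $D$ is not a ruling fibre. By Theorem 1.7 there is an integral $z$ with $Qz\ge\chi$. For large $N$, the vector $z+NF$ is positive and satisfies the same inequality.

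In both cases the positive MW criterion holds, and Proposition 1.6 applies.

*Part (1), obstruction.* Let $D$ be a ruling fibre. Then $QF=0$ and $F\cdot\chi=-K\cdot F>0$. Form $P=P_\epsilon$ with the weights $\mu_{p,i}=F_i$.

Since $(QF)_i=0$, the bundle $L_i^{-F_i}$ has a unit section over $\Sigma_i$ equal to $e^{\mathrm iF_j\theta}$ on the end at each $p\in C_i\cap C_j$. These sections give a map $\phi:\partial P\to S^1$ which has degree $F_i$ on the circle fibres of $Y_i$ and equals $F_i\theta_i+F_j\theta_j$ on the necks. By Lemma 2.2, $d\phi\wedge\omega>0$ for small $\epsilon$.

Thus $\phi$ is a fibration with symplectic fibres. A fibre consists of $F_i$-fold covers of the $\Sigma_i$ joined by annuli, so its Euler characteristic is $F\cdot\chi>0$. Its components are all diffeomorphic, since $\partial P$ is connected, and hence they are spheres. Therefore $\partial P\cong S^2\times S^1$, with symplectic sphere factors.

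We close up $P$ by Thurston's construction [Th]. Identify a thin outer collar of $P$ with $S^2\times\{2\le|\zeta|\le3\}$, where $\partial P=\{|\zeta|=3\}$ and all the spheres are symplectic. On this collar $\omega=\omega_{S^2}+d\beta$ for an area form $\omega_{S^2}$ and a 1-form $\beta$. Orient the $\zeta$-plane so that the product orientation is the symplectic one.

Let $\rho(|\zeta|)\in[0,1]$ vanish near $\{|\zeta|\le2\}$ and equal $1$ for $|\zeta|\ge\frac52$. Let $\Omega\ge0$ be a 2-form on the disc $\{|\zeta|\le3\}$ which is positive for $|\zeta|\le\frac52$ and vanishes near the boundary. The closed form
$$\omega_{S^2}+d(\rho\beta)+N\Omega$$
is positive on the spheres. It is symplectic on $S^2\times\{|\zeta|\le3\}$ for large $N$, and it equals $\omega$ near $\partial P$. We obtain a closed symplectic manifold $X\supset P$ with a symplectic sphere of square zero disjoint from $P$.

Suppose that $U\subset P$ is a weakly concave plumbing. Then $X\setminus\operatorname{int}U$ is connected and has weakly convex boundary. By Lemma 3.4 it embeds in a closed symplectic manifold with $b^+>1$. This manifold contains the sphere of square zero, which is a uniruled divisor. That contradicts Lemma 3.3.

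*Part (3), $D$ not uniruled.* By Lemma 3.1 there is $z$ with $Qz>a$. Near a smooth point of $D$ on $C_i$, choose a product Darboux chart $B\times B'$ with $C_i=B\times\{0\}$. Add to $\omega$ the pull back of a compactly supported non-negative 2-form on $B$, whose integral grows from $0$ to $(Qz-a)_i$.

Doing this for every $i$ deforms $\omega$ on a thin neighborhood of $D$ to a form with area vector $Qz$. The new form is exact on the boundary, so Theorem 1.1 deforms it further until $D$ is concave. The graph has not changed, so the resulting divisor is embeddable by Theorem 1.7. It is therefore a capping divisor.

*Part (3), $D$ uniruled.* Embed a neighborhood of $D$ in a closed connected symplectic manifold $X$. By Lemma 3.3, $b^+(X)=1$. If $Qv=0$, the class $\sum v_i[C_i]$ has square zero and is orthogonal to a class of positive square. Hence it vanishes in $H_2(X;\mathbb R)$, and $a\cdot v=0$. So $a$ lies in the image of $Q$, and Theorem 1.1 applies in $X$. ∎

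### 3.4 An Example

The following example shows that exactness cannot be removed from the first assertion of Theorem 1.1, even when $b^+(D)>0$.

**Example 3.5.** Let $\Sigma$ be the genus two surface obtained from the torus $\mathbb R^2/\mathbb Z^2$, with coordinates $(u,v)$, by adding a handle away from the circles $u=0$, $v=0$ and $v=\frac12$. The forms $du$ and $dv$ extend to closed forms on $\Sigma$.

Let $W=T^2\times\Sigma$, with coordinates $(x,y)$ on $T^2$. For small $\tau>0$ put
$$\omega=dx\wedge dy+\omega_\Sigma+\tau(dx\wedge du+dv\wedge dy).$$
Consider the tori
$$C_1=\{y=v=0\},\qquad C_2=\{x=u=0\},\qquad C_3=\{y=u,\ v=\tfrac12\}.$$
They are symplectic, have square zero, and form a chain with two positive nodes. So $b^+(D)=1$, and $\ker Q$ is spanned by $(-1,0,1)$.

We have $[C_3]-[C_1]=[T^2\times\mathrm{pt}]$, and twice this class is dual to $K_W$. By Taubes [Ta], a closed symplectic 4-manifold with $b^+>1$ and nonzero canonical class satisfies $K_W\cdot[\omega]>0$. So $a_3>a_1$ for every deformation of $\omega$ on $W$. No such deformation is exact on the boundary of $D$, and none makes $D$ concave.

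On the other hand, $K=0$, so $D$ is not uniruled. Hence $(D,\omega)$ is both weakly concave and weakly convex.

## 4 Fillings

Blowing down exceptional spheres in a strong filling produces a minimal one and does not change $b^+$. So we need not keep track of minimality.

### 4.1 Concave Divisors

We recall the following from [LM, Section 2]. For each $z>0$ with $Qz>0$, the construction of Gay and Stipsicz gives a divisor with the graph of $D$ and area vector $Qz$. It has arbitrarily small concave plumbings with contact boundary $\xi_D$. On such a plumbing, the relative class $[(\omega,\lambda)]$ defined by the Liouville form $\lambda$ is dual to $\sum z_i[C_i]$.

*Proof of Theorem 1.8.* Suppose that $D$ is not uniruled. In a model as above, choose a weakly convex plumbing $P$, and a concave plumbing $U$ in its interior. Cap off $\partial P$ by Lemma 3.4. Then $(P\setminus\operatorname{int}U)\cup Z$ is a strong filling of $\xi_D$ with $b^+\ge n$.

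Suppose that $D$ is uniruled, with $z$ as in Definition 1.3. Choose $z'>0$ with $Qz'>0$, and use the model for $z'+Nz$. For large $N$,
$$c_1\cdot[(\omega,\lambda)]=-K\cdot(z'+Nz)>0 .$$
By [LMY, Theorem 1.8], the minimal strong fillings of a contact 3-manifold with such a cap have only finitely many possible Betti numbers. ∎

The manifold $P\setminus\operatorname{int}U$ has two convex boundary components. For one surface with $s=2g-2>0$, this phenomenon was discovered by McDuff [Mc].

**Example 4.1.** Suppose that $s_i=2g_i-2$ for all $i$ and that $b^+(D)\ge4$. For instance, take a tree of $(-2)$-spheres containing four disjoint, pairwise non-adjacent stars with five leaves each. Each star carries a class $2C_0+C_1+\dots+C_5$ of square $2$. Since $K=0$, Theorem 1.8 shows that $\xi_D$ is strongly fillable.

It has no exact filling, by the Calabi–Yau cap argument of [LMY]. Indeed, an exact filling would give a closed manifold $X\supset D$ with $[\omega]$ dual to a combination of the $C_i$. Then $K_X\cdot[\omega]=0$, so $K_X=0$ by [Ta]. This forces $b^+(X)\le3$ by [Ba, Li], a contradiction. The first strongly fillable contact manifolds without exact fillings are due to Ghiggini [Gh].

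### 4.2 Negative Definite Divisors

A negative definite divisor is not uniruled, since $z\ge0$ and $Qz\ge0$ force $z=0$. So it is weakly convex.

**Lemma 4.2.** *Let $D$ have the graph of a good resolution of a non-rational normal surface singularity. Suppose that all $g_i=0$, or that the singularity is Gorenstein and not simple elliptic. Then $D$ satisfies the positive MW criterion.*

*Proof.* We may assume that the graph is a tree.

Suppose that all $g_i=0$. By Artin's criterion [Ar], there is a nonzero integral $A\ge0$ with
$$p_a(A):=1+\tfrac12(A\cdot QA+K\cdot A)\ge1 .$$
Take a minimal such $A$, and let $S$ be its support. Each $C_i$ has $p_a=0$. So for $i\in S$ the cycle $A-C_i$ is nonzero, and minimality gives
$$1\le p_a(A)-p_a(A-C_i)=(QA)_i-s_i-1 .$$
Let $z=A-\sum_{i\in S}C_i\ge0$, and let $d_i^S$ be the number of neighbors of $i$ in $S$. For $i\in S$ we obtain
$$(Qz)_i\ge2-d_i^S\ge\chi_i .$$
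If $z=0$, every vertex of the forest spanned by $S$ would have at least two neighbors in $S$. This is impossible, so $z\neq0$.

Now suppose that the singularity is Gorenstein. Its vector $e$ of discrepancies is integral and satisfies $Qe=K$. So $z^0=-\mathbf 1-e$ satisfies $Qz^0=\chi$.

If $z^0\le0$, the singularity is log canonical. A non-rational Gorenstein log canonical surface singularity is simple elliptic or a cusp [KM, Chapter 4]. The first case is excluded by hypothesis, and the second because the graph is a tree.

Hence $z=\max(z^0,0)$ is nonzero. The off-diagonal entries of $Q$ are non-negative, so $(Qz)_i\ge(Qz^0)_i=\chi_i$ whenever $z_i>0$. ∎

*Proof of Theorem 1.9.* (1) By Grauert's theorem, every negative definite graph is a resolution graph. If the singularity is not rational, Lemma 4.2 and Proposition 1.6 show that $D$ is weakly concave.

Suppose that it is rational, where a smooth point counts as rational. Then the boundary of a plumbing is an L-space [N1]. Let $P$ be a weakly convex plumbing. If its interior contained a weakly concave plumbing $U$, then $P\setminus\operatorname{int}U$ would be connected, with two weakly convex boundary components. By [OS, Theorem 1.4], an L-space cannot be a boundary component of such a manifold.

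(2) The resolution divisor has a plumbing $P$ with a symplectic form which strongly fills the canonical contact structure ([GS], [LM, Proposition 2.14]). By Lemma 4.2 and Proposition 1.6, there is a weakly concave plumbing $U$ in the interior of $P$.

As in [OO3, KO], we cap one of the two boundary components of $P\setminus\operatorname{int}U$. Lemma 3.4, applied along $\partial U$, gives strong fillings of $\partial P$ with arbitrarily large $b^+$. ∎
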